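\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate,1]{itemsep=\smallskipamount,label=\textnormal{(\arabic*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\OS}{\mathrm{OS}}
\newcommand{\rOS}{\overline{\mathrm{OS}}}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\Bl}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\syn}{syn}
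\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[The annihilator conjecture for Orlik--Solomon algebras]{A counterexample to the annihilator conjecture for Orlik--Solomon algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adiprasito and Wang conjectured that if a space $U$ of linear forms in the reduced Orlik--Solomon algebra of a matroid annihilates a nonzero element of degree $p$, then $U^{p+1}=0$. For complex hyperplane arrangements, this follows from the description of the algebra by differential forms.

We show that the conjecture fails for every $p\geq2$, with coefficients in any field. The basic counterexample is a matroid of rank four with three linear forms that have nonzero product and annihilate a common nonzero element of degree two.

The matroid is a quotient of a binary matroid. Its planes solve a packing and covering problem, for which we first build a fractional solution, and then an exact one by linear algebra over a finite field.
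\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper is concerned with how far the Orlik--Solomon algebra of a matroid behaves like an algebra of differential forms on an irreducible variety. Many theorems on complex hyperplane arrangements remain true for all matroids, the Hodge--Riemann relations~\cite{AHK18} being the best known example. We show that a very simple property of differential forms does not.

\subsection{Orlik--Solomon algebras}

Let $M$ be a loopless matroid on a finite set $E$, and let $\Bbbk$ be a field. The exterior algebra over $\Bbbk$ with generators $\e_i$, $i\in E$, has a graded derivation $\partial$ defined by $\partial\e_i=1$. Denote by $\e_S$ the product of the generators indexed by a subset $S\subseteq E$, in some order. The \emph{Orlik--Solomon algebra} $\OS(M)$ is the quotient of the exterior algebra by the ideal generated by the elements $\partial\e_C$, for $C$ a circuit. The derivation descends to $\OS(M)$, and its kernel $\rOS(M)$ is the \emph{reduced Orlik--Solomon algebra}.

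Suppose that $M$ is the matroid of a complex hyperplane arrangement and that $\Bbbk=\R$. Then $\rOS(M)$ is the cohomology ring of the projective complement, and it is realized by logarithmic differential forms~\cite{OS80,OT92}. In particular, it is a subring of an exterior algebra over a function field.

\subsection{The annihilator conjecture}

In an exterior algebra over a field, a nonzero element annihilated by $k$ independent vectors is divisible by their product, so its degree is at least $k$. This proves the following statement for complex arrangements. The general case was proposed by Adiprasito and Wang, in connection with Speyer's conjecture on the $g$-polynomial.

\begin{conj}[{\cite[Conjecture~1.14]{Wan26}}]\label{conj:main}
Let $M$ be a loopless matroid and let $\Bbbk=\R$. Let $U\subseteq\rOS^1(M)$ and $0\neq z\in\rOS^p(M)$. If $Uz=0$, then $U^{p+1}=0$.
\end{conj}

The case $p=0$ is trivial. The case $p=1$ follows from the description of resonance in degree one by Libgober and Yuzvinsky~\cite{LY00}, which does not use a realization. Our main result is that the next case fails.

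\begin{thm}\label{thm:main}
There is a simple matroid $M$ of rank four with the following property. Over every field, there are elements $u_1,u_2,u_3\in\rOS^1(M)$ and $z\in\rOS^2(M)$ such that
\[ z\neq0,\qquad u_1z=u_2z=u_3z=0,\qquad u_1u_2u_3\neq0. \]
\end{thm}

Direct sums then give counterexamples in all higher degrees, with a growing gap.

\begin{cor}\label{cor:main}
For every $p\geq2$ and every field, there are a simple matroid $M$, a subspace $U\subseteq\rOS^1(M)$ and a nonzero element $z\in\rOS^p(M)$ with $Uz=0$ and $U^{\lfloor3p/2\rfloor}\neq0$. In particular, Conjecture~\ref{conj:main} fails for every $p\geq2$.
\end{cor}

\subsection{Matroids with balanced planes}

We call flats of rank two and three \emph{lines} and \emph{planes}. A function $\omega\colon B\times B\to\Z$ on a finite set $B$ is a \emph{circulation} if $\omega(i,j)=-\omega(j,i)$ for all $i,j$, and $\sum_{j\in B}\omega(i,j)=0$ for all $i$. In Section~\ref{sec:prel}, we derive Theorem~\ref{thm:main} from the following combinatorial statement.

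\begin{thm}\label{thm:matroid}
There are a simple matroid $M$ of rank four on a set $E=P\sqcup Q_1\sqcup Q_2\sqcup Q_3$, a circulation $\omega$ on $P$, and a function $\chi\colon E\smallsetminus P\to\{\pm1\}$ with sum zero on each $Q_t$, such that:
\begin{enumerate}
\item there is a two-element line $\{i,j\}\subseteq P$ with $\omega(i,j)=1$;
\item there is a three-element plane $\{x_1,x_2,x_3\}$ with $x_t\in Q_t$;
\item if a plane $F$ meets $Q_t$ and $\omega$ is not identically zero on $F\cap P$, then $\omega$ restricts to a circulation on $F\cap P$, and $\chi$ has sum zero on $F\cap Q_t$.
\end{enumerate}
\end{thm}

Property (3) is a covering condition: every triple $i,j,x$ with $\omega(i,j)\neq0$ and $x\notin P$ must lie in a plane of a prescribed kind. The matroid axioms add a packing condition, since three independent elements lie in only one plane. Finally, property (2) requires that some room be left.

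We first solve these conditions at the level of densities, by mixing two kinds of planes. Planes of the first kind have bounded size, and they leave certain triples uncovered. Planes of the second kind are large. On them, $\omega$ takes the values $0,\pm1$, except on a matching, where it takes a large value that restores the balance. They fill the triples left by the first kind, and in exchange they free a positive proportion of the other triples. The resulting margin allows us to pass from densities to an actual matroid.

\subsection{Related work}

Wang~\cite{Wan26} observes that Conjecture~\ref{conj:main} holds for matroids realizable in characteristic zero. For arbitrary matroids, \cite[Theorem~1.13]{Wan26} bounds the degree of an element annihilated by differences $\e_i-\e_j$ of generators. That result is the matroid-theoretic input to the proof of Speyer's conjecture given there, and Conjecture~\ref{conj:main} asks for such a bound for arbitrary linear forms. The non-Fano matroid shows that the statement fails for $p=1$ with coefficients in $\F_2$~\cite[Example~1.15]{Wan26}.

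The relations $uz=0$ between two linear forms are governed by nets and multinets~\cite{LY00,FY07}. The lines of our matroid that have three elements form partial nets, with $P$ as one of the classes.

The passage from a fractional design to an exact one in Section~\ref{sec:exact} adapts the method of spreading blocks over a finite field, due to Wilson~\cite{Wil74} for pairs and extended by Blanchard~\cite{Bla95} to triples. Related algebraic templates appear in Keevash's work~\cite{Kee14}. We need a version for subspaces with labelled points and pairs, and we prove it from scratch.

\subsection{Organization of the paper}

Section~\ref{sec:prel} reduces Theorem~\ref{thm:main} to Theorem~\ref{thm:matroid} and introduces blocks, which are the models for the planes. The two kinds of blocks are constructed in Sections~\ref{sec:light} and~\ref{sec:heavy}. They are assembled into a fractional design in Section~\ref{sec:fractional}. Theorem~\ref{thm:matroid} is proved in Section~\ref{sec:exact}, and Corollary~\ref{cor:main} in Section~\ref{sec:examples}.

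\subsection{Basic notation}

Throughout, $c=2^{-57}$, and $\mu$ is the probability law on $\{0,\pm1\}$ given by
\[ \mu(0)=\tfrac12,\qquad \mu(1)=\mu(-1)=\tfrac14. \]
We denote by $\one_a$ the indicator function of a value or tuple $a$. A rational number is \emph{dyadic} if its denominator is a power of two.

We use the bounded differences inequality~\cite{McD89} in the following form. If a function of $O(w)$ independent random variables changes by $O(1)$ when one variable changes, then it is within $w^{2/3}$ of its mean, except with probability $\exp(-\Omega(w^{1/3}))$.

\section{Preliminaries}\label{sec:prel}

\subsection{The grading by flats}

For a flat $F$ of $M$, let $\OS_F$ be the span of the monomials $\e_S$, with $S$ a basis of $F$. We recall that $\e_S$ is nonzero exactly when $S$ is independent, and that $\OS^k(M)$ is the direct sum of the spaces $\OS_F$ over the flats of rank $k$; see~\cite{OS80} or~\cite[Chapter~3]{OT92}.

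If $F$ is nonempty, then $\partial$ is injective on $\OS_F$. Indeed, for $i\in F$ and $y\in\OS_F$, we have $\e_iy=0$, and applying $\partial$ gives $y=\e_i\partial y$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:matroid}]
Order $P$ arbitrarily and set
\[ u_t=\sum_{x\in Q_t}\chi(x)\,\e_x,\qquad z=\sum_{i<j}\omega(i,j)\,\e_i\e_j. \]
We have $\partial u_t=0$ and $\partial z=-\sum_i\bigl(\sum_j\omega(i,j)\bigr)\e_i=0$. The component of $z$ at the line in (1) is $\e_i\e_j\neq0$. The component of $u_1u_2u_3$ at the plane in (2) is $\pm\e_{x_1}\e_{x_2}\e_{x_3}\neq0$.

Let $F$ be a plane, and let $u_{t,F}$ and $z_F$ be the parts of the above sums whose indices lie in $F$. The component of $u_tz$ at $F$ is $u_{t,F}z_F$. By (3), either one of the two factors is zero, or both are killed by $\partial$. In either case, the product is an element of $\OS_F$ killed by $\partial$, so it vanishes.
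\end{proof}

\subsection{Prescribing planes}

We will obtain $M$ from a binary matroid in the following way.

\begin{lemma}\label{lem:quotient}
Let $M'$ be a simple matroid of rank at least four on $E$. Let $\mathcal S$ be a set of proper flats of rank at least three, any two of which meet in a flat of rank at most two. There is a simple matroid $M$ of rank four on $E$, with the same lines as $M'$, whose planes are the members of $\mathcal S$ and the planes of $M'$ contained in no member of $\mathcal S$.
\end{lemma}

\begin{proof}
The proposed planes are proper flats of $M'$, and three independent elements of $M'$ lie in exactly one of them. Hence two of them meet in a flat of $M'$ of rank at most two, and those containing a given line partition the complement of that line. Together with $E$ and the flats of $M'$ of rank at most two, they satisfy the axioms for the flats of a matroid.
\end{proof}

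\subsection{Blocks and patterns}

A \emph{block} is a triple $\Bl=(W,B,\omega)$, where $W$ is a finite affine space over $\F_2$ of cardinality $w\geq4$, $B$ is a subset of $W$, and $\omega$ is a circulation on $B$. We call the points of $B$ \emph{filled} and the other points of $W$ \emph{empty}.

For $0\leq j\leq3$, a \emph{$j$-frame} is a tuple $(x_1,\dots,x_j)$ of distinct points of $W$. These points are affinely independent. Their affine span contains no other point if $j\leq2$, and one other point $x_4=x_1+x_2+x_3$ if $j=3$. The \emph{pattern} of a frame records which of the numbered points of its span are filled, and the values of $\omega$ on the pairs of filled points. We call it a \emph{$j$-pattern}.

\subsection*{Convention}
We only consider $3$-patterns in which $x_1$, $x_2$ and $x_3$ are filled.

\smallskip
There is a unique $0$-pattern $\varnothing$, and there are two $1$-patterns, $\bullet$ (filled) and $\circ$ (empty). The $2$-pattern with two filled points and $\omega(x_1,x_2)=a$ is denoted by $[a]$. The patterns $[a]$ with $a\neq0$ are the \emph{edge patterns}. The other four $2$-patterns, namely $[0]$, $\bullet\circ$, $\circ\bullet$ and $\circ\circ$, are the \emph{slack patterns}.

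The \emph{density} of a $j$-pattern $\pi$ in a block is
\[ d_\Bl(\pi)=w^{-j}\cdot\#\{\text{$j$-frames with pattern $\pi$}\}. \]
A \emph{mixture} is a finite sum $D=\sum\nu_\Bl\,d_\Bl$ with positive real weights $\nu_\Bl$.

Let $m$ be an even probability law on $\Z$ with finite support. The \emph{reference density} $\rho_m(\pi)$ is the product of a factor $c$ for each filled point of $\pi$, a factor $1-c$ for each empty point, and a factor $m(a)$ for each unordered pair of filled points with value $\pm a$. We write $\rho=\rho_\mu$. Both $d_\Bl$ and $\rho_m$ are \emph{symmetric}: they take the same value on two patterns that differ by a renumbering of the points of the span.

\subsection{Correcting row sums}

The next lemma turns an approximate circulation into an exact one.

\begin{lemma}\label{lem:balance}
Let $\omega\colon B\times B\to\Z$ be antisymmetric, with $\bigl|\sum_y\omega(x,y)\bigr|\leq\Delta$ for all $x$, where $\Delta$ is an integer. Then $\omega$ extends to a circulation on the union of $B$ and $\Delta$ new points, with all new values in $\{0,\pm1\}$.
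\end{lemma}

\begin{proof}
The row sums add up to zero. So there is a bipartite multigraph, between the points with positive and with negative row sum, in which the degree of each point is the absolute value of its row sum. By K\H onig's edge colouring theorem, it is a union of $\Delta$ matchings. Add a new point $v$ for each matching. For each edge $xy$ of that matching, with $x$ on the positive side, put $\omega(y,v)=\omega(v,x)=1$. Complete by antisymmetry and by zero.
\end{proof}

We always apply this with $\Delta=o(w)$, taking the new points among the empty points of $W$. This changes all densities by $o(1)$.

\section{Light blocks}\label{sec:light}

A block or a pattern is \emph{light} if all its values lie in $\{0,\pm1\}$. In this section, we find directions in which a mixture of light blocks can deviate from $\rho$.

Let $\mathbf V$ be the finite-dimensional space of symmetric real functions on light patterns. Let $\cK\subseteq\mathbf V$ be the closed convex cone generated by $\pm\rho$ and the vectors $d_\Bl$, for $\Bl$ light.

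\subsection{Coordinates}

For $X\in\mathbf V$, set
\[ N_0=X(\varnothing),\qquad N_1=c^{-1}X(\bullet),\qquad N_2(a)=c^{-2}X([a]). \]
Let $N_3(a_1,a_2,a_3)$ be $c^{-3}$ times the sum of $X$ over the $3$-patterns with
\[ \bigl(\omega(x_1,x_2),\,\omega(x_2,x_3),\,\omega(x_3,x_1)\bigr)=(a_1,a_2,a_3). \]
Let $N_4$ be $c^{-4}$ times the restriction of $X$ to the $3$-patterns with four filled points. For $X=\rho$, these five coordinates are $1,1,\mu,\mu^{\otimes3},\mu^{\otimes6}$. We also use the marginal
\[ C(a,b)=\sum_{a'}N_3(a,a',-b), \]
which counts the triples of filled points with $\omega(x_1,x_2)=a$ and $\omega(x_1,x_3)=b$.

If $X$ is a limit of the vectors $d_\Bl$ for light blocks with $w\to\infty$, then
\begin{equation}\label{eq:large}
X(\circ)=N_0-cN_1,\qquad X(\bullet\circ)=cN_1-c^2\sum_aN_2(a).
\end{equation}
The same holds if the blocks have $o(w^2)$ values that are not light.

\subsection{Large random blocks}

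Let $\Theta$ be a finite set of types and let $0<s<1/c$. For $\theta,\theta'\in\Theta$, let $\kappa_{\theta\theta'}$ be a probability law on $\{0,\pm1\}$. Assume that
\[ \kappa_{\theta'\theta}(a)=\kappa_{\theta\theta'}(-a)\qquad\text{and}\qquad\sum_{\theta',a}a\,\kappa_{\theta\theta'}(a)=0\quad\text{for all $\theta$}. \]
Fill each point of $W$ with probability $cs$, give it a uniform random type, and draw $\omega(x,y)$ from the law attached to the types of $x$ and $y$, all independently. As $w\to\infty$, with probability tending to one, all row sums are $o(w)$. The densities are within $o(1)$ of their means, because two random frames have disjoint spans with probability $1-o(1)$. By Lemma~\ref{lem:balance}, the limit of these means is a limit of vectors $d_\Bl$ of light blocks. It therefore lies in $\cK$ and satisfies~\eqref{eq:large}. With one type, $s=1$ and $\kappa=\mu$, the limit is $\rho$.

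\begin{prop}\label{prop:tangent}
The cone $\cK$ contains the following vectors, all of which satisfy~\eqref{eq:large}.
\begin{enumerate}
\item For each even function $v\colon\{0,\pm1\}\to\R$, a vector $Y_v$ with
\[ N_0=-\sum_av(a),\qquad N_1=0,\qquad N_2=v,\qquad C=v\otimes\mu+\mu\otimes v. \]
\item For each $X\in\mathbf V$ with $C=0$, a vector that has the same coordinate $N_3$ as $X$ and vanishes on all $j$-patterns with $j\leq2$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Use one type, and define $s$ and $\kappa$ by $s\kappa=g$, where $g=\mu+\tau v$ and $\tau$ is small. The limit has $N_0=1$, $N_1=s=\sum_ag(a)$, $N_2=sg$ and $C=s\,g\otimes g$. Its derivative at $\tau=0$ lies in $\cK$. Subtracting $\bigl(\sum_av(a)\bigr)\rho$ gives $Y_v$.

(2) Let $f_r$, $r\in\Z/3$, be functions on $\{0,\pm1\}$ with sum zero. Take $s=1$ and $\Theta=\Z/3\times\{\pm1\}$. From type $(r,\xi)$ to type $(r+1,\xi')$ use the law $\mu+\tau\xi\xi'f_r$, in the opposite direction use its reflection, and between types with the same $r$ use $\mu$. Expand the probability of a pattern as a sum over sets of pairs of points. After averaging over the signs $\xi$, only the sets in which every point has even degree survive. So the limit is $\rho+\tau^3Y+O(\tau^4)$, where $Y$ vanishes on $j$-patterns for $j\leq2$. The coordinate $N_3$ of $Y$ is a positive multiple of the symmetrization of $f_1\otimes f_2\otimes f_3$ under renumbering of the three points. Letting $\tau\to0$ from both sides shows that $\pm Y\in\cK$.

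If $X$ has $C=0$, then, by symmetry, its coordinate $N_3$ has sum zero in each of its three variables. It is thus a linear combination of such symmetrizations.
\end{proof}

\subsection{Small blocks}

Define a nonnegative function on $\{0,\pm1\}^3$ by
\[ \sigma(a_1,a_2,a_3)=\sum_{r\in\Z/3}\one_0(a_r)\,\one_0(a_{r+1}+a_{r+2})\,\mu(a_{r+1}). \]
It describes triples in which two points coincide. Viewed as a coordinate $N_3$, it has marginal
\begin{equation}\label{eq:sigma}
C(a,b)=\one_a(b)\mu(a)+\one_0(a)\mu(b)+\mu(a)\one_0(b).
\end{equation}

\begin{prop}\label{prop:small}
Let $\varphi$ be a symmetric function on the light $3$-patterns with four filled points, with $|\varphi|\leq\mu^{\otimes6}$. There is a vector $S_\varphi\in\cK$ with
\[ N_3\leq-\sigma/128,\qquad N_4=\varphi,\qquad S_\varphi([0])=-c^2/64,\qquad S_\varphi(\circ\circ)=-c(1-c)/64, \]
which vanishes on all other $j$-patterns with $j\leq2$.
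\end{prop}

\begin{proof}
We construct a random block with $|B|=64$ and $w=2^{63}$, so that $|B|=cw$. Let $B=\Z/4\times\{1,\dots,16\}$. For a function $y\colon\{1,\dots,16\}^2\to\Z/4$ with $y(k,k)=0$ and $y(l,k)=-y(k,l)$, set
\[ \omega\bigl((a,k),(b,l)\bigr)=\psi\bigl(b-a+y(k,l)\bigr), \]
where $\psi(\pm1)=\pm1$ and $\psi(0)=\psi(2)=0$. The values in each row, including the diagonal entry, have frequencies exactly $\mu$. In particular, $\omega$ is a circulation.

Choose $y$ at random. With probability $72/210$, take the values $y(k,l)$, $k<l$, independent and uniform. With probability $92/210$ take them all equal to $1$, and with probability $46/210$ all equal to $2$. For distinct $k,l,n$, the sum $y(k,l)+y(l,n)+y(n,k)$ is uniform in the first case, equal to $\pm1$ according to the cyclic order in the second, and equal to $2$ in the third. The sum is zero when two indices coincide, which happens for a proportion $46/256$ of the triples. So, for a uniform triple of indices, the sum takes each value with probability $64/256$. For three independent uniform points of $B$, the three arguments of $\psi$ are uniform subject to this sum, hence independent and uniform.

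The expected number of triples in $B^3$ with values $(a_1,a_2,a_3)$ is therefore $64^3\mu^{\otimes3}$. Removing the triples with a repeated point, and dividing by $64^3$, leaves
\[ \mu^{\otimes3}-\frac{\sigma}{64}+\frac{2}{64^2}\one_{(0,0,0)}\ \leq\ \mu^{\otimes3}-\frac{\sigma}{128}. \]
This is the expectation of $N_3$, whatever the embedding of $B$ in $W$.

We now choose the embedding. Fix four points of $B$ with distinct second coordinates. We embed $B$ either as an affinely independent set, or in such a way that the only affine relation is that these four points sum to zero. The second option is used only when $y$ was drawn uniformly. In that case the six values on the four points form a pattern $\pi$ with law $\mu^{\otimes6}$, and we use the second option with probability
\[ \frac{210}{72}\cdot\frac{c^4w^3}{24}\cdot\Bigl(1+\frac{\varphi(\pi)}{\mu^{\otimes6}(\pi)}\Bigr). \]
This lies in $[0,1]$, since $c^4w^3=2^{-39}$. The second option produces $24$ frames with four filled points, and the first produces none. Hence the expectation of $N_4$ is $\mu^{\otimes6}+\varphi$.

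Let $S_\varphi$ be the expectation of $d_\Bl-\rho$. Its values on the $j$-patterns with $j\leq2$ follow from $|B|=cw$ and the frequencies in the rows. The only deviations from $\rho$ come from the omission of pairs $(x,x)$.
\end{proof}

\section{Heavy blocks}\label{sec:heavy}

We now construct blocks in which the light values are not balanced, and a matching of large values makes up the difference.

Let $L\geq2$, and let $\pi$ be a $3$-pattern with $\omega(x_1,x_2)=L$ whose values on the other pairs are light. Denote by $\rho'(\pi)$ the product that defines $\rho(\pi)$, with the factors for $x_1$, for $x_2$ and for the pair $\{x_1,x_2\}$ omitted.

\begin{prop}\label{prop:heavy}
There are a number $0<\delta<1/4$ and a sequence of blocks with $w\to\infty$ and values in $\{0,\pm1,\pm L\}$, where $L=\lfloor\delta cw\rfloor$, with the following properties. Here $s=1-\delta$, and the error terms are uniform.
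\begin{enumerate}
\item The pairs with value $\pm L$ form a nonempty matching, and no $3$-frame has two of them in its span.
\item Up to $o(w)$ points, $B$ is the disjoint union of three sets $B_a$, $a\in\{0,\pm1\}$, each of size $csw/3+o(w)$. For $x\in B_a$ and $b\in\{0,\pm1\}$,
\[ \#\{y\mid\omega(x,y)=b\}=\bigl(\mu(b)-\delta\one_a(b)\bigr)cw+o(w). \]
\item If $\omega(x_1,x_2)=L$, then for each $\pi$ as above, at most $\rho'(\pi)w+o(w)$ points $x_3$ give a frame with pattern $\pi$.
\end{enumerate}
\end{prop}

\begin{proof}
We fix a sufficiently small $\delta>0$, and first choose the filled points. Let $W$ be a finite field containing $\F_4=\{0,1,\zeta,\zeta^2\}$. Select each orbit of $W\smallsetminus\{0\}$ under multiplication by $\zeta$ independently with probability $cs$, and let $B$ be the union of the selected orbits. In each of these, choose a point $i$ uniformly. We call $i$ a \emph{source}, $\zeta i$ its \emph{sink}, and $\zeta^2i=i+\zeta i$ a \emph{neutral} point. Thus each point has one of four statuses: source, sink, neutral or empty.

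For fixed $i\neq0$, the points $j$, $j+i$, $j+\zeta i$, $j+\zeta^2i$ lie in four different orbits for all but $O(1)$ values of $j$. For fixed $j\neq0$, the same is true of $i$, $j+i$, $j+\zeta i$, $j+\zeta^2i$ for all but $O(1)$ values of $i$. By the bounded differences inequality and a union bound, we can fix the statuses in such a way that, in both situations and for every value of the fixed point, the four statuses occur with the frequencies of independent random variables, up to $o(1)$.

\smallskip
We next choose $\omega$. Put $\omega(i,\zeta i)=L$ for each source $i$. These pairs are disjoint and have distinct sums, which gives (1). Call a pair $\{x,y\}\subseteq B$ \emph{free} if $x+y$ is not neutral, and set $f=1-cs/3$. Define $\alpha$ and $\beta$ by
\begin{equation}\label{eq:alphabeta}
s^2\bigl(1+\alpha f^2/9\bigr)=1,\qquad s(1-cs)\bigl(1+\beta f^2/3\bigr)=1-c.
\end{equation}
They are positive and tend to zero with $\delta$.

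Let $i$ be a source with sink $k$. For $j\neq i,k$, set $j'=j+i+k$. If $j$ is filled, write $Z_j=(\omega(i,j),\omega(j,k))$. Suppose that neither $j+i$ nor $j+k$ is neutral, a condition that is symmetric in $j$ and $j'$.
\begin{itemize}
\item If $j$ and $j'$ are both neutral, draw $(Z_j,Z_{j'})$ from the law $(1+\alpha)\mu^{\otimes4}-\alpha\one_{(1,1,1,1)}$.
\item If $j$ is neutral and $j'$ is empty, draw $Z_j$ from the law $(1+\beta)\mu^{\otimes2}-\beta\one_{(1,1)}$.
\end{itemize}
These are probability laws for $\delta$ small. Each pair of points is involved in at most one such draw, and all the pairs involved are free. On the free pairs of neutral points, use an even law $\mu'$ on $\{0,\pm1\}$, to be specified below. On all remaining pairs, use $\mu$. All the draws are independent.

Each of the $O(w)$ counts below changes by $O(1)$ when one draw changes, and depends on $O(w)$ draws. We may thus fix an outcome for which all of them are within $o(w)$ of their means.

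\smallskip
Fix a source $i$ with sink $k$. A pair $\{j,j'\}$ is not free, because $j+j'=\zeta^2i$. When both points are filled, its value therefore has law $\mu$ and is independent of $(Z_j,Z_{j'})$. There are $c^2s^2w+o(w)$ points $j$ with $j$ and $j'$ filled, and the first rule applies to a proportion $f^2/9+o(1)$ of them. By~\eqref{eq:alphabeta}, their numbers, sorted by $(Z_j,Z_{j'},\omega(j,j'))$, are
\[ c^2w\,\bigl(\mu^{\otimes4}-(1-s^2)\one_{(1,1,1,1)}\bigr)\otimes\mu+o(w). \]
Likewise, the numbers of filled $j$ with $j'$ empty, sorted by $Z_j$, are
\[ cw\,\Bigl((1-c)\mu^{\otimes2}-\bigl(1-c-s(1-cs)\bigr)\one_{(1,1)}\Bigr)+o(w). \]
This proves (3). Adding the two, we find that the numbers of filled $j$, sorted by $Z_j$, are
\[ cw\,\bigl(\mu^{\otimes2}-\delta\one_{(1,1)}\bigr)+o(w). \]
This proves the formula in (2) for the set $B_1$ of sources and the set $B_{-1}$ of sinks.

\smallskip
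Let $B_0$ be the set of neutral points, and fix $j\in B_0$. For a source $i$ with sink $k$, the law of $(\omega(i,j),\omega(j,k))$ is invariant under exchanging the two coordinates. It depends only on the statuses of $j+i$, $j+\zeta i$ and $j+\zeta^2i$. So the expected number of sources and sinks $y$ with $\omega(j,y)=b$ is $g(b)cw+o(w)$, where $g$ is an even function that does not depend on $j$ or $\mu'$, and tends to $\frac23\mu$ as $\delta\to0$. A proportion $f+o(1)$ of the neutral points form a free pair with $j$. Define $\mu'$ by
\[ g(1)+\frac s3\Bigl(\frac{1-f}4+f\mu'(1)\Bigr)=\frac14. \]
This gives a probability law for $\delta$ small, since $\mu'(1)\to1/4$. The formula in (2) then holds for $B_0$ and $b=\pm1$. It follows for $b=0$ by counting all filled points.

By (2) and the choice of $L$, all row sums of $\omega$ are $o(w)$. Lemma~\ref{lem:balance} makes $\omega$ a circulation by filling $o(w)$ more points. This preserves the three properties.
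\end{proof}

\section{A fractional design}\label{sec:fractional}

In this section, we combine the two kinds of blocks and put the result in the form required by Section~\ref{sec:exact}.

\subsection{Gaining room on the slack patterns}

The following proposition is the main step.

\begin{prop}\label{prop:gain}
For each $\varepsilon>0$, there are $\eta\in(0,1)$, an even probability law $m$ on $\Z$ with finite support, $m(0)\geq1/4$ and $m(1)>0$, and a mixture $D$ such that
\begin{enumerate}
\item $D=\rho_m$ on the edge patterns;
\item $D\leq(1-\eta)\rho_m$ on the slack patterns;
\item $D\leq(1+\varepsilon\eta)\rho_m$ on all patterns.
\end{enumerate}
\end{prop}

\begin{proof}
Passing to a subsequence, we may assume that the densities of the light patterns in the blocks of Proposition~\ref{prop:heavy} converge to a vector $H\in\mathbf V$. It satisfies~\eqref{eq:large}. Let $v$ be the constant function $1/3$ on $\{0,\pm1\}$. By Proposition~\ref{prop:heavy}(2), the coordinates of $H$ are $N_0=1$, $N_1=s$, $N_2=s(\mu-\delta v)$ and
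\[ C(a,b)=s\Bigl(\mu(a)\mu(b)-\delta v(a)\mu(b)-\delta\mu(a)v(b)+\frac{\delta^2}3\one_a(b)\Bigr). \]
With the notation of Proposition~\ref{prop:tangent}, consider
\[ X_0=\frac3{4\delta^2}\Bigl(\frac1sH-\rho+Y_{\delta v}\Bigr)+Y_{\one_0}. \]
Since $1/s-1-\delta=\delta^2/s$, this vector has
\[ N_0=\frac3{4s}-1<0,\qquad N_1=0,\qquad N_2=\one_0, \]
and
\[ C(a,b)=\tfrac14\one_a(b)+\one_0(a)\mu(b)+\mu(a)\one_0(b). \]
By~\eqref{eq:sigma}, this is the marginal of $\sigma-\frac14\one_{(0,0,0)}$. Adding a vector from Proposition~\ref{prop:tangent}(2), we may thus assume that $N_3=\sigma-\frac14\one_{(0,0,0)}$. By~\eqref{eq:large},
\[ X_0(\circ)<0\qquad\text{and}\qquad X_0(\bullet\circ)=X_0(\circ\bullet)=-c^2<0. \]

Let $R$ be large, and let $\varphi$ be $-1/R$ times the coordinate $N_4$ of $X_0$. By Proposition~\ref{prop:small}, the vector $X=X_0+RS_\varphi$ has $N_3\leq0$ and $N_4=0$, so it is nonpositive on all $3$-patterns. It is also negative on $[0]$ and $\circ\circ$. After rescaling, we have found
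\[ X=\lambda H+Y,\qquad\lambda>0,\quad Y\in\cK, \]
such that $X\leq0$ on all light patterns, $X=0$ on $[\pm1]$, and $X\leq-2\rho$ on the slack patterns.

\smallskip
It remains to approximate. Let $\varepsilon'>0$. Choose a mixture $D'$ of light blocks and $\lambda'\in\R$ with $\|Y-D'-\lambda'\rho\|<\varepsilon'$. Then choose $\eta\in(0,1)$ with $1+\eta\lambda'>0$. Finally, choose a block $\Bl$ far in the sequence of Proposition~\ref{prop:heavy}, and a light block $\Bl'$ with $d_{\Bl'}$ very close to $\rho$. Set
\[ D=\eta\lambda\,d_\Bl+\eta D'+(1+\eta\lambda')\,d_{\Bl'}. \]
On light patterns, $D=\rho+\eta X+O(\eta\varepsilon')$. Here and below, the implied constants do not depend on $\eta$ or $\varepsilon'$.

Define $m(a)=D([a])/c^2$ for $a\neq0$, and let $m(0)$ be the remaining mass. Then (1) holds. Since $d_\Bl([L])=O(1/w)$, we have $m=\mu+O(\eta\varepsilon')$. For $\varepsilon'$ small, this gives the conditions on $m$, statement (2), and statement (3) for light patterns.

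Let $\pi$ be a $3$-pattern that is not light and has $D(\pi)>0$. By Proposition~\ref{prop:heavy}(1), exactly one of its pairs has value $\pm L$. By symmetry, we may assume that $\omega(x_1,x_2)=L$. Proposition~\ref{prop:heavy}(3) gives
\[ D(\pi)\leq D([L])\bigl(\rho'(\pi)+o(1)\bigr)=c^2m(L)\bigl(\rho'(\pi)+o(1)\bigr)\leq\bigl(1+O(\eta\varepsilon')\bigr)\rho_m(\pi), \]
because $\Bl$ was chosen after $\eta$ and $\varepsilon'$. This completes the proof of (3).
\end{proof}

\subsection{Distributing the blocks among three systems}

From now on, each block $\Bl$ of a weighted family comes with a nonempty set $I_\Bl\subseteq\{1,2,3\}$. It will indicate which of $Q_1,Q_2,Q_3$ are met by the corresponding planes. For $J\subseteq\{1,2,3\}$ and a $(3-|J|)$-pattern $\pi$, set
\[ D_J(\pi)=\sum_{I_\Bl\supseteq J}\nu_\Bl\,d_\Bl(\pi). \]
We say that a finite weighted family is a \emph{fractional design} for $m$ if all its values lie in the support of $m$ and, for every $J$ and every $(3-|J|)$-pattern $\pi$ with values in that support,
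\begin{equation}\label{eq:design}
D_J(\pi)=\rho_m(\pi)\ \text{ if $\pi$ is an edge pattern},\qquad D_J(\pi)<\rho_m(\pi)\ \text{ otherwise}.
\end{equation}

\begin{prop}\label{prop:fractional}
There is a fractional design for a law $m$ with $m(0)>0$ and $m(1)>0$.
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop:gain} with $\varepsilon=c^2/2048$, and set $\gamma=c^2\eta/256=8\varepsilon\eta$. Replace each block $(W,B,\omega)$ of weight $\nu$ by
\begin{itemize}
\item the same block, with $I=\{1,2,3\}$ and weight $(1-\gamma)\nu$;
\item for each $t$, the block $(W\times\F_2^2,B\times\{0\},\omega)$, with $I=\{t\}$ and weight $16\gamma\nu$.
\end{itemize}
In the enlarged block, the density of a pattern $[a]$ is divided by $16$, and that of a $3$-pattern by $64$.

For $|J|\geq2$, we get $D_J=(1-\gamma)D$, and for $J=\varnothing$, we get $D_J=(1-\gamma/4)D$. Both are smaller than $\rho_m$. For $|J|=1$, we have $D_J([a])=D([a])$ for all $a$, as required. Finally, let $\pi$ be a $2$-pattern with an empty point. Then $\rho_m(\pi)\geq c^2/4$. The original weights add up to $D(\varnothing)\leq2$, so
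\[ D_J(\pi)\leq(1-\eta)\rho_m(\pi)+32\gamma<\rho_m(\pi).\qedhere \]
\end{proof}

\subsection{Labels and dyadic weights}\label{sec:labels}

We will use the following operation twice. Suppose that $D_{\{t\}}$ falls short of its target by $\epsilon$ on the edge patterns $[a]$ and $[-a]$. Take four affinely independent points of $\F_2^3$, put the value $a$ on the edges of a directed $4$-cycle, and put $0$ on the diagonals. In this block, $[a]$ and $[-a]$ have density $1/16$, and no other edge pattern occurs. Adding it with $I=\{t\}$ and weight $16\epsilon$ restores the equality, and changes each of the other quantities in~\eqref{eq:design} by at most $16\epsilon$. We call this \emph{topping up}.

We may assume that $m$ takes dyadic values. Indeed, multiply all weights by $1-\epsilon$, replace $m$ by an even dyadic law lying between $(1-\epsilon)m$ and $(1+\epsilon)m$, and top up. For $\epsilon$ small, the finitely many strict inequalities persist.

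We can then choose an integer $d$, an involution $\iota$ of the set $\F_2^d$, and a map $\bar\omega\colon\F_2^d\to\Z$ with $\bar\omega\circ\iota=-\bar\omega$, which sends the uniform law to $m$. A \emph{labelling} of a set assigns a label $\ell(x)\in\F_2^{57}$ to each point, and a label $\ell(x,y)=\iota\,\ell(y,x)\in\F_2^d$ to each ordered pair of distinct points. A \emph{labelled block} is a block with a labelling of $W$ such that
\[ B=\{x\mid\ell(x)=0\},\qquad\omega(x,y)=\bar\omega(\ell(x,y))\quad\text{for distinct $x,y\in B$}. \]
The \emph{labelled pattern} of a frame is the labelling of its span. If the span has $k$ points, we define the reference density of a labelled pattern to be $2^{-57k-d\binom k2}$. Labelled edge patterns are those that refine an edge pattern.

\begin{prop}\label{prop:labelled}
There is a finite family of labelled blocks with dyadic weights that satisfies~\eqref{eq:design} for labelled patterns.
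\end{prop}

\begin{proof}
Divide the weight of each block equally among all its labellings. For each labelled pattern, the ratio of $D_J$ to the reference density is the same as for the underlying pattern. So~\eqref{eq:design} holds. Now decrease each weight very slightly to a dyadic number. The shortfalls on labelled edge patterns are dyadic, and they are equal for the pair labels $b$ and $\iota b$. Top up with $4$-cycles whose four directed edges carry the label $b$.
\end{proof}

\section{Construction of the matroid}\label{sec:exact}

This section contains the proof of Theorem~\ref{thm:matroid}. We fix a family as in Proposition~\ref{prop:labelled}. We first place weighted copies of its blocks in a binary vector space, and then lift the copies to a larger space in which they no longer overlap.

\subsection{Copies in a binary space}

Let $A$ be a large finite field of characteristic two, with $n$ elements, and set
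\[ V=\F_2\oplus A\oplus\F_2^3,\qquad V_0=\F_2\oplus A\oplus0. \]
We identify $A$ with the affine subspace $\{1\}\times A\times\{0\}$ of $V$. Let $q_1,q_2,q_3$ be the standard basis of the last summand, and put $V_t=q_t+V_0$. The \emph{base points} are the elements of $A\cup V_1\cup V_2\cup V_3$.

A \emph{copy} of a labelled block $\Bl$ is given by an affine injection $f\colon W\to A$ and a point $x_t\in V_t$ for each $t\in I_\Bl$. Its \emph{span} $G$ is the $\F_2$-linear span of $f(W)$ and the points $x_t$. The set $G\cap A=f(W)$ inherits a labelling. The set $G\cap V_t$ is a coset of $G\cap V_0$ if $t\in I_\Bl$, and is empty otherwise.

We give weights to the copies as follows. For each block, choose a probability law with dyadic values, close to the uniform law, on the affine injections $f_0\colon W\to A$. Let $f=g\circ f_0$, where $g$ is uniform among the $n(n-1)$ maps $x\mapsto ax+b$ of $A$ with $a\neq0$. Let the points $x_t$ be uniform, all choices being independent. The weight of a copy is its probability multiplied by
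\[ \nu_\Bl\,n^2(n-1)/w^3. \]
All these weights are dyadic.

Let $T\subseteq V$ be a three-dimensional subspace, and let $\beta$ be a labelling of $T\cap A$. We call $(T,\beta)$ \emph{relevant} if $T$ is spanned by base points and, in the case $T\subseteq V_0$, at least three of the four points of $T\cap A$ have label $0$. Denote by $r(T)$ the inverse of the number of labellings of $T\cap A$.

\begin{lemma}\label{lem:weights}
If $n$ is large and the laws of $f_0$ are close enough to uniform, the following holds for each relevant $(T,\beta)$. The total weight of the copies whose span contains $T$ and which induce $\beta$ is at most $r(T)$. Equality holds exactly when $T\cap A$ has two points and $\beta$ is a labelled edge pattern.
\end{lemma}

\begin{proof}
Let $J$ be the set of $t\in\{1,2,3\}$ such that $T$ meets $V_t$. Then $T$ is spanned by $T_0=T\cap V_0$ and one point of $V_t$ for each $t\in J$, and $T_0$ has dimension $j=3-|J|$. Only blocks with $I_\Bl\supseteq J$ contribute. Given $f$, the chosen points of the sets $V_t$ all lie in $G$ with probability $(w/n)^{3-j}$.

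Suppose first that $f_0$ is uniform. If $T_0$ is spanned by $j$ points of $A$, then $\beta$ is a labelled $j$-pattern with reference density $r(T)$. A given $j$-frame of $W$ is sent to these points with probability $1/n^{(j)}$, where $n^{(j)}=n(n-1)\cdots(n-j+1)$. The total weight is thus
\[ \frac{n^{j-1}(n-1)}{n^{(j)}}\,D_J(\beta). \]
The factor in front tends to $1$, and it equals $1$ for $j=2$.

Otherwise, $T_0$ is a space of directions of $A$, we have $j\in\{1,2\}$, and $r(T)=1$. The directions of $f(W)$ contain $T_0$ with probability $(w-1)^{(j)}/(n-1)^{(j)}$. Since $(w-1)^{(j)}\leq w^{(j)}$, the total weight is at most $1+o(1)$ times the sum of $D_J$ over all labelled $j$-patterns. That sum is less than $1$ by~\eqref{eq:design}.

This proves the lemma for uniform $f_0$. The strict inequalities persist for nearby laws. The equalities hold for any law, because the maps $g$ act sharply $2$-transitively on $A$.
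\end{proof}

\subsection{Independent linear conditions}

Let $\Lambda$ be a finite index set, with a subspace $S_b\subseteq V$ attached to each $b\in\Lambda$. We take
\begin{itemize}
\item $57$ indices with $S_b=\langle a\rangle$, for each $a\in A$;
\item $d$ indices with $S_b=\langle a,a'\rangle$, for each pair $a<a'$ in a fixed order on $A$;
\item further indices with $S_b=V$, enough to make $2^{|\Lambda|}$ times the weight of each copy an integer.
\end{itemize}
We call the indices of the first two kinds \emph{label indices}. In what follows, $T$ ranges over the three-dimensional subspaces of $V$, and $\Lambda_T=\{b\mid S_b\subseteq T\}$. Note that $r(T)=2^{-|\Lambda_T|}$.

\begin{lemma}\label{lem:generic}
There are a finite field $K$ of characteristic two, a $K$-linear map $\Pi\colon V\otimes K\to K^3$ that is bijective on each $T\otimes K$, and vectors $v_b\in S_b\otimes K$, with the following property. Let $v_{b,T}$ be the element of $T\otimes K$ with $\Pi v_{b,T}=\Pi v_b$. Then the vectors $v_b$, for $b\in\Lambda$, together with the vectors $v_{b,T}$, for all $T$ and all $b\notin\Lambda_T$, are linearly independent over $\F_2$.
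\end{lemma}

\begin{proof}
First let the entries of $\Pi$ and the coordinates of the $v_b$ be independent indeterminates over $\F_2$. Each $v_{b,T}$ is linear in the coordinates of $v_b$, so it suffices to prove independence for a fixed $b$. The determinants $\Delta_T$ of $\Pi$ on the various $T$ are distinct irreducible polynomials. By Cramer's rule, $\Delta_Tv_{b,T}$ has polynomial coordinates.

If $b\notin\Lambda_T$, then $v_{b,T}$ has a pole along $\Delta_T=0$. To see this, take a basis $y_1,y_2,y_3$ of $T$ and specialize $v_b$ to some $y\in S_b\smallsetminus T$. The first coordinate of $v_{b,T}$ becomes
\[ \det(\Pi y,\Pi y_2,\Pi y_3)\big/\det(\Pi y_1,\Pi y_2,\Pi y_3), \]
in which the four columns are generic. None of the other vectors with this index $b$ has a pole along $\Delta_T=0$, and $v_b\neq0$. This proves independence.

The required properties amount to the nonvanishing of finitely many nonzero polynomials. They therefore hold after specialization to a large finite field.
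\end{proof}

Extend each $\F_2$-linear map $h\colon V\to K$ to a $K$-linear form on $V\otimes K$, and set
\[ \langle h,v\rangle=\Tr_{K/\F_2}h(v). \]
This is a perfect pairing over $\F_2$, and the same is true with $T$ in place of $V$. For $h\in\Hom(T,K)$, define the \emph{syndrome}
\[ \syn_T(h)=\bigl(\langle h,v_{b,T}\rangle\bigr)_{b\in\Lambda}\in\F_2^\Lambda. \]
Since $v_{b,T}=v_b$ for $b\in\Lambda_T$, Lemma~\ref{lem:generic} shows that $\syn_T$ is surjective.

Let $\cC$ be the set of $h\in\Hom(V,K)$ that factor through $\Pi$ and satisfy $\langle h,v_b\rangle=0$ for all $b$. A form that factors through $\Pi$ is freely determined by its restriction to $T$, and takes the same value on $v_b$ and $v_{b,T}$. Hence, for every $T$,
\begin{equation}\label{eq:code}
\text{restriction to $T$ is a bijection from $\cC$ onto $\ker\syn_T$.}
\end{equation}

\subsection{The ground set}

We work in the binary space $V\oplus K$. To a point $(a,k)\in A\times K$, we give the label $(\langle h,v_b\rangle)_b\in\F_2^{57}$, where $b$ runs over the indices attached to $a$, and $h$ is any linear map with $h(a)=k$. In the same way, the indices attached to $a<a'$ give a label in $\F_2^d$ to each pair $\bigl((a,k),(a',k')\bigr)$. The reversed pair gets the image of this label under $\iota$.

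Let $P$ be the set of points of $A\times K$ with label $0$. For $i,j\in P$, let $\omega(i,j)$ be the image under $\bar\omega$ of the label of $(i,j)$ if $i$ and $j$ lie over distinct points of $A$, and let it be zero otherwise. Put
\[ Q_t=V_t\times K,\qquad E=P\sqcup Q_1\sqcup Q_2\sqcup Q_3. \]
For $x\in Q_t$, let $\chi(x)$ be $1$ or $-1$ according as the first coordinate of $x$, which lies in $\F_2$, is $0$ or $1$. Then $\chi$ has sum zero on $Q_t$. Let $M'$ be the simple binary matroid defined by the set of vectors $E\subseteq V\oplus K$.

\subsection{The planes}

Make a list in which each copy appears $2^{|\Lambda|}$ times its weight. We denote the entries of the list by $\xi$ and their spans by $G_\xi$. For each $T\subseteq G_\xi$, we choose a vector $s(\xi,T)\in\F_2^\Lambda$ whose coordinates in $\Lambda_T$ give the labelling that $\xi$ induces on $T\cap A$.

There are $2^{|\Lambda|}r(T)$ vectors with given coordinates in $\Lambda_T$. By Lemma~\ref{lem:weights}, we can make the choices in such a way that, for each relevant $(T,\beta)$, the entries $\xi$ that induce $\beta$ receive distinct vectors $s(\xi,T)$. If $\beta$ is a labelled edge pattern, then all the vectors extending $\beta$ are used. For $T=\langle q_1,q_2,q_3\rangle$, some vector is not used.

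By Lemma~\ref{lem:generic}, for each $\xi$ there is a map $h_\xi\in\Hom(V,K)$ with the following two properties:
\begin{itemize}
\item the bits $\langle h_\xi,v_b\rangle$, for the label indices $b$ with $S_b\subseteq G_\xi$, give the labelling of $G_\xi\cap A$;
\item $\syn_T(h_\xi)=s(\xi,T)$ for all $T\subseteq G_\xi$.
\end{itemize}
Indeed, these conditions prescribe the pairing of $h_\xi$ with linearly independent vectors. For $h\in h_\xi+\cC$, define a flat of $M'$ by
\[ F(\xi,h)=E\cap\{(x,h(x))\mid x\in G_\xi\}. \]
We call these flats \emph{special}. The map $h$ has the same two properties as $h_\xi$.

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Let $F=F(\xi,h)$ be special. The set $F\cap P$, with the restriction of $\omega$, is identified with the set of filled points of the underlying block, with its circulation. The set $F\cap Q_t$ is empty or lies bijectively over a coset of $G_\xi\cap V_0$. The first coordinate is not identically zero on $G_\xi\cap V_0$, so $\chi$ has sum zero on $F\cap Q_t$. Such a coset has at least eight elements and occurs for some $t$, so $F$ has rank at least three in $M'$.

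Suppose that three independent elements of $E$ lie in both $F(\xi,h)$ and $F(\xi',h')$. They lie on the graph of a linear map, so their projections span a three-dimensional subspace $T\subseteq G_\xi\cap G_{\xi'}$. The maps $h$ and $h'$ agree on $T$, so $s(\xi,T)=s(\xi',T)$. The corresponding pair $(T,\beta)$ is relevant, because the three elements belong to $E$. Hence $\xi=\xi'$, and $h=h'$ by~\eqref{eq:code}. Thus two distinct special flats meet in rank at most two.

For $T=\langle q_1,q_2,q_3\rangle$, choose $h_0\in\Hom(T,K)$ whose syndrome is not used. The points $x_t=(q_t,h_0(q_t))\in Q_t$ lie in no common special flat. In particular, the special flats are proper. Lemma~\ref{lem:quotient} now gives a simple matroid $M$ of rank four in which they are planes. The span of $x_1,x_2,x_3$ contains no other element of $E$, as one sees from the coordinates in $\F_2^3$. So $\{x_1,x_2,x_3\}$ is a plane of $M$, which proves (2).

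For distinct $i,j\in P$, the vector $i+j$ is not in $E$, so $\{i,j\}$ is a line. By Lemma~\ref{lem:generic}, every labelling of two given points of $A$ occurs on some pair above them. Since $m(1)>0$, this proves (1).

Let $i,j\in P$ satisfy $\omega(i,j)\neq0$, and let $x\in Q_t$. These three points span the graph of a map $h_0\in\Hom(T,K)$, for a three-dimensional $T$ that meets $A$ in two points. The coordinates of $\syn_T(h_0)$ in $\Lambda_T$ form a labelled edge pattern. Hence $\syn_T(h_0)=s(\xi,T)$ for some $\xi$. By~\eqref{eq:code}, some $h\in h_\xi+\cC$ restricts to $h_0$. So the plane of $M$ through $i,j,x$ is special. Together with the first paragraph, this proves (3).

Finally, fix $i\in P$ and $x\in Q_1$. The line through $i$ and $x$ contains no other point of $P$, so the planes containing it partition $P\smallsetminus\{i\}$. Summing (3) over these planes gives $\sum_{j\in P}\omega(i,j)=0$. Thus $\omega$ is a circulation on $P$.
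\end{proof}

\section{Examples in higher degree}\label{sec:examples}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The Orlik--Solomon algebra of a direct sum is the graded tensor product of those of the summands, and tensor products of elements killed by $\partial$ are killed by $\partial$.

Let $p=2k$. Take the direct sum of $k$ copies of the matroid of Theorem~\ref{thm:main}. Let $U$ be spanned by the $3k$ copies of $u_1,u_2,u_3$. The product of the $k$ copies of $z$ is nonzero, has degree $p$, and is annihilated by $U$. On the other hand, $U^{3k}\neq0$.

For $p=2k+1$, add two coloops $a$ and $b$, multiply the previous element by $\e_a-\e_b$, and add $\e_a-\e_b$ to $U$. Then $U^{3k+1}\neq0$. In both cases the exponent is $\lfloor3p/2\rfloor$, which is at least $p+1$.
\end{proof}

\begin{remark}
For the matroid $M$ of Theorem~\ref{thm:main}, the graded ring $\rOS(M)$ does not embed in an exterior algebra over any field. In particular, it is not an algebra of rational differential forms on an irreducible variety. The matroid is very large, and the proof gives no useful bound on the size of the smallest counterexample.
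\end{remark}

\end{document}
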